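\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{mocon}{Min--Oo Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Hemisphere rigidity with bent boundary]{Hemisphere Rigidity for Hypersurfaces with Bent Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study immersed hypersurfaces of Euclidean and hyperbolic space with scalar curvature at least $n(n-1)$ and boundary isometric to the unit sphere. Let $h$ be the second fundamental form of the boundary. For $n\ge5$ and $h$ in an explicit $C^1$ neighborhood of zero, we prove that $h+(\tr h)g\ge0$ characterizes the hemisphere, and that the constant in this condition is optimal. For $n=3,4$ we prove rigidity for small $h\ge0$. We also show that the Min--Oo conjecture fails in codimension two for all $n\ge3$.
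\end{abstract}
\maketitle

\section{Introduction}

A lower bound on scalar curvature, together with boundary data, can determine a compact manifold completely. The model case is the rigidity of Euclidean domains, which comes from the positive mass theorem; see Shi--Tam~\cite{ST}. The spherical counterpart was formulated by Min--Oo.

\begin{mocon}
A compact $n$-manifold with scalar curvature $R\ge n(n-1)$, whose boundary is totally geodesic and isometric to the unit sphere $\Sp^{n-1}$, is isometric to the hemisphere $\Sp^n_+$.
\end{mocon}

Brendle--Marques--Neves~\cite{BMN} disproved the conjecture for all $n\ge3$, but it holds under additional hypotheses. Hang--Wang~\cite{HaW} proved that a compact manifold with $\mathrm{Ric}\ge(n-1)g$, whose boundary is isometric to $\Sp^{n-1}$ and merely \emph{convex}, is a hemisphere. Huang--Wu~\cite{HW} kept the scalar curvature bound, and proved rigidity for hypersurfaces of $\R^{n+1}$ and $\mathbb{H}^{n+1}$ which satisfy their \emph{incorporation condition}. In $\R^{n+1}$ this requires the boundary to be a topological sphere which lies in a hyperplane and encloses a unit ball there, and the hypersurface to miss a solid half-cylinder over that ball. See \cite{HW2,CMW} for related results.

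The argument of Huang--Wu slides a round sphere through the boundary. An intrinsic condition such as that of Hang--Wang gives no control of this kind, because $\Sp^{n-1}$ can be bent in codimension two, and the boundary then lies in no hyperplane. In this paper we treat such bent boundaries. Our boundary conditions are intrinsic, and in the interior we assume only $R\ge n(n-1)$. The hypersurface may have self-intersections and arbitrary topology, and it need not be close to a hemisphere.

Throughout, $\Q^{n+1}$ is the simply connected space form of curvature $c\le0$, and
\[
 n\ge3,\qquad m=n-1,\qquad k=\sqrt{1-c}.
\]
A geodesic sphere with principal curvatures $k$ is isometric to $\Sp^n$. We call it a \emph{unit sphere}, and half of it a \emph{unit hemisphere}. We write $h$ for the second fundamental form of $\partial M$ in $M$, so that $h\ge0$ means convex, and we put $H=\tr h$.

\begin{theorem}\label{th:main}
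Let $n\ge5$, and let $M$ be a smooth compact connected immersed hypersurface in $\Q^{n+1}$ with $R\ge n(n-1)$ and with $\partial M$ isometric to $\Sp^{n-1}$. Suppose that along $\partial M$
\begin{equation}\label{eq:cone}
 h+Hg\ge0
\end{equation}
and
\begin{equation}\label{eq:small}
 -\tfrac14g\le h\le\tfrac14g,\qquad |\dv h-dH|\le\tfrac{n-2}{4}.
\end{equation}
Then $M$ is a unit hemisphere.
\end{theorem}

The boundary condition of Min--Oo is the case $h=0$. Condition \eqref{eq:cone} lies strictly between convexity and mean convexity. It appears in a different rigidity problem in the work of Miao--Tam~\cite{MT}. For convex boundaries we can include the remaining dimensions.

\begin{theorem}\label{th:low}
For each $n\ge3$ and $c\le0$ there are $N\in\mathbb{N}$ and $\varepsilon>0$ with the following property. Let $M$ be a smooth compact connected immersed hypersurface in $\Q^{n+1}$ with $R\ge n(n-1)$ and with $\partial M$ isometric to $\Sp^{n-1}$. If $h\ge0$ and $\|h\|_{C^N(\partial M)}\le\varepsilon$, then $M$ is a unit hemisphere.
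\end{theorem}

By Maclaurin's inequality, both theorems apply to $j$-convex hypersurfaces with $\sigma_j\ge k^j\binom nj$ for some $j\ge2$, as considered in \cite{HW}. The coefficient of $H$ in \eqref{eq:cone} cannot be increased.

\begin{theorem}\label{th:sharp}
Let $n\ge3$ and $\Lambda>1$. There are embedded discs $M\subset\Q^{n+1}$, arbitrarily $C^\infty$-close to a unit hemisphere, such that $R>n(n-1)$, $\partial M$ is isometric to $\Sp^{n-1}$, and $h+\Lambda Hg>0$. In particular $H>0$.
\end{theorem}

The codimension cannot be increased either, even when $h=0$.

\begin{theorem}\label{th:codim}
For each $n\ge3$ there is a smoothly embedded $n$-disc in $\Q^{n+2}$ with $R>n(n-1)$ whose boundary is totally geodesic and isometric to $\Sp^{n-1}$.
\end{theorem}

We have not been able to decide whether the smallness assumptions on $h$ in Theorems~\ref{th:main} and~\ref{th:low} can be removed, nor whether \eqref{eq:cone} suffices for $n=3,4$. Also, unlike \cite{HW}, we keep the hypothesis of the conjecture that the boundary metric is round.

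The main point in the proof of Theorem~\ref{th:main} is that the bent boundary spans an explicit one-parameter family of envelopes of spheres. These replace the spherical caps spanning a round boundary, and \eqref{eq:cone} is exactly the condition which keeps their scalar curvature at most $n(n-1)$. The structure of isometric immersions of spheres in codimension two, which underlies the construction, goes back to O'Neill, Erbacher, Henke and Moore; see \cite{DT,Mo}. We prove what we need of it. To compare the envelopes with an immersed hypersurface we use the filling theorem of You--Zhang~\cite{YZ}. Theorem~\ref{th:sharp} is an extrinsic version of the second order perturbation in \cite{BMN}, and Theorem~\ref{th:codim} follows from it by the doubling construction of Gromov--Lawson~\cite{GL}.

Section~\ref{se:comp} contains the comparison principle. Theorems~\ref{th:main} and~\ref{th:low} are proved in Sections~\ref{se:high} and~\ref{se:low}, and the examples are built in Section~\ref{se:ex}. The Appendix carries the filling theorem over to hyperbolic space.

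\section{Hypersurfaces with a Common Boundary}\label{se:comp}

Let $X:M\to\Q^{n+1}$ be a smooth immersion of a compact connected $n$-manifold with $R\ge n(n-1)$, and identify $\Sigma=\partial M$ isometrically with $\Sp^m$. Since $R=nmc+2\sigma_2$, there is a unit normal $\nu$ whose shape operator $A=-d\nu$ takes values in
\[
 \K=\Big\{A:\ \sigma_1(A)>0,\ \sigma_2(A)\ge k^2\tbinom n2\Big\}.
\]
On the convex cone $\Gamma_2=\{\sigma_1>0,\ \sigma_2>0\}$ we have $\sigma_1>|A|$. Hence the derivative $P_1=\sigma_1I-A$ of $\sigma_2$ is positive definite there. Equivalently, $A$ has positive trace on every $m$-plane. It follows that $A\in\K$ and $A'\ge A$ imply $A'\in\K$. Note also that $\sigma_1\ge nk$ on $\K$.

Let $\eta$ be the inward conormal of $\Sigma$, let $B$ be the restriction of the form $A$ to $T\Sigma$, and let $\alpha(v)=\ip{Av}{\eta}$ for $v\in T\Sigma$. Then $\tr B>0$ and $\nabla^\perp\eta=\alpha\,\nu$. The Gauss and Codazzi equations of $\Sigma$ in $\Q^{n+1}$ give
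\begin{equation}\label{eq:GC}
 \wedge^2B+\wedge^2h=k^2I,\qquad d^\nabla B=-\alpha\wedge h,\qquad (\tr B-B)\alpha=dH-\dv h .
\end{equation}

The next result is due to You--Zhang~\cite{YZ} when $c=0$. The case $c<0$ is proved in the Appendix.

\begin{theorem}\label{th:fill}
A smooth closed immersed hypersurface in $\Q^{n+1}$ with $P_1>0$ with respect to a unit normal $\nu$ is the boundary of a compact immersed $(n+1)$-manifold whose inward normal is $\nu$.
\end{theorem}

\begin{defn}\label{de:bar}
A \emph{barrier family} for $M$ is a family $F_s:\Sp^n_+\to\Q^{n+1}$, $s_0\le s\le s_1$, jointly $C^1$, of embeddings onto $C^2$ hypersurfaces, with jointly continuous unit normals $\nu_s$ and shape operators $A_s$, such that:
\begin{enumerate}[\upshape(a)]
\item $F_s=X$ on $\Sp^m$, the interiors of the $F_s$ are pairwise disjoint, and $\ip{\partial_sF_s}{\nu_s}>0$ in the interior.
\item Along $\Sigma$, the normal and the inward conormal of $F_s$ are
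\begin{equation}\label{eq:rot}
 \nu_s=\cos\omega_s\,\nu-\sin\omega_s\,\eta,\qquad \eta_s=\sin\omega_s\,\nu+\cos\omega_s\,\eta,
\end{equation}
with $0<\omega_s<\pi$ for $s>s_0$.
\item $F_{s_1}$ has $P_1>0$ with respect to $-\nu_{s_1}$.
\item $A_s\notin\K$ at interior points, for $s>s_0$.
\end{enumerate}
\end{defn}

\begin{prop}\label{pr:comp}
Let $F_s$ be a barrier family, and suppose that $\omega_{s_0}=0$ and $A_{s_0}>0$ at a point $y\in\Sigma$. Then $M$ and $F_{s_0}$ coincide near $y$. If moreover $F_{s_0}$ is a unit hemisphere, then so is $M$.
\end{prop}

\begin{proof}
We first fill in $M\cup F_{s_1}$. By (b), near the embedded submanifold $\Sigma$ the two pieces bound a wedge $\{f_1\le0,\ f_2\le0\}$ of angle less than $\pi$, where the $f_i$ are $C^2$ defining functions. Replace $f_i$ by $e^{Cf_i}-1$ with $C$ large. Since both pieces have $P_1>0$, the Hessian of $f_i$ then has positive trace on every $m$-plane near $\Sigma$. The same holds for
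\[
 f=\tfrac12\big(f_1+f_2+\chi(f_1-f_2)\big),
\]
where $\chi$ is smooth, convex, and equal to $|\cdot|$ outside a small interval. Thus $\{f=0\}$ rounds the corner from inside and has $P_1>0$. Apply Theorem~\ref{th:fill} to a smooth approximation on the inner side of the rounded hypersurface, and attach the thin region which was removed. We obtain a compact manifold $\Omega$ immersed in $\Q^{n+1}$, with faces $M$ and $F_{s_1}$, which near its corner $\Sigma$ is the wedge above.

For $x$ in the open hemisphere, lift the curve $s\mapsto F_s(x)$ to $\Omega$, starting on the face $F_{s_1}$ and decreasing $s$. By (a) the lift enters the interior. Let $\tau(x)$ be the parameter at which it first returns to $\partial\Omega$, and let $\tau(x)=s_0$ if it does not return. By (a) it can only return to the interior of $M$. The function $\tau$ is upper semicontinuous. For $x$ near $\Sp^m$ the curve stays close to $\Sigma$, so (b) gives $\tau(x)\to s_0$ as $x\to\Sp^m$.

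Put $s_*=\sup\tau$. The lifts of $F_s$ converge uniformly as $s\downarrow s_*$, so $F_{s_*}$ lifts continuously to $\Omega$. Wherever this lift meets the interior of $M$, it touches $M$ from the side of $\nu$. At such a point $\nu_{s_*}=\nu$ by (a), and therefore $A_{s_*}\ge A$. If $s_*>s_0$, the supremum is attained and such a point exists, contradicting (d). Hence $s_*=s_0$.

Near $y$, write $M$ and $F_{s_0}$ as graphs over the same domain of their common tangent plane, in the direction $\nu$. The difference $d$ of the graph functions of $F_{s_0}$ and $M$ is nonnegative, and it vanishes at $y$ together with its gradient. By (d) and continuity, $\sigma_2(A_{s_0})\le k^2\binom n2\le\sigma_2(A)$ near $y$. Since $\Gamma_2$ is convex and the $1$-jets agree at $y$, the operator $\sigma_2$ is elliptic on the segments joining the two $2$-jets near $y$. So $Ld\le0$ for a uniformly elliptic operator $L$ with bounded coefficients. The strong maximum principle and Hopf's boundary point lemma give $d\equiv0$ near $y$.

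Finally let $F_{s_0}$ be a unit hemisphere. The set of interior points whose lift lies in $M$ is nonempty and closed, and it is open by the strong maximum principle. So the lift embeds $\Sp^n_+$ onto an open and closed subset of $M$.
\end{proof}

\section{Hypersurfaces of Dimension at Least Five}\label{se:high}

We use the light cone model. Write the vectors of $\R^{n+2,1}$ as $(x_0,x,v)\in\R\times\R^n\times\R^2$, with quadratic form $-x_0^2+|x|^2+|v|^2$. Let $o=(1,0,-k,0)$, so that $\ip oo=-c$. Then $\Q^{n+1}$ is the set of future null vectors $X$ with $\ip Xo=-1$, and its second fundamental form in $\R^{n+2,1}$ is $g\,(o-cX)$. We put $(z\wedge e)Z=\ip Zz e-\ip Ze z$. Points of $\Sp^n_+$ are written $(x,w)$, with $|x|\le1$ and $w=\sqrt{1-|x|^2}$.

The following definition describes a ball which is bent along disjoint hyperplane sections. It makes sense for all $n\ge3$, as does Lemma~\ref{le:pages}.

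\begin{defn}\label{de:bend}
A \emph{bending} consists of Lipschitz maps $G:\Sp^n_+\to O^+(n+2,1)$ and $\phi:\Sp^n_+\to\R$, and a relatively open set $U\subset\Sp^n_+$, such that:
\begin{enumerate}[\upshape(i)]
\item $G(1,0,-k\cos\phi,-k\sin\phi)=o$.
\item $dG=0$ almost everywhere outside $U$.
\item $U$ is a disjoint union of entire slices $\{\ip x\theta=t\}$, $|\theta|=1$, on each of which $G$ is constant. Locally in $U$, the quantities $G$, $\theta$, $t$ are smooth, and
\[
 G^{-1}dG=\lambda\,\ip\theta{dx}\;(t,\theta,0)\wedge e,\qquad e=(0,0,-\sin\phi,\cos\phi),
\]
for a smooth function $\lambda$.
\item The function $\ell=\lambda(1-t^2)$, extended by zero outside $U$, is continuous, and $|\ell|<1$.
\end{enumerate}
\end{defn}

Given (iii), the derivative of (i) on $U$ is the equation
\begin{equation}\label{eq:dphi}
 k\,d\phi=-t\lambda\,\ip\theta{dx}.
\end{equation}
We put $\phi_s=\phi+s$, $a_s=k\cos\phi_s$, $b_s=k\sin\phi_s$, and
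\[
 F_s(x,w)=\frac{G(1,\,x,\,w\sin s,\,w\cos s)}{1+wb_s}.
\]
If $G$ is constant and $\phi=0$, these are the umbilic caps spanning a round sphere, and $F_0$ is a unit hemisphere.

\begin{lemma}\label{le:pages}
Let $s$ range over a compact interval of length less than $2\pi$ on which $1+wb_s>0$. Then the $F_s$ have the regularity required in Definition~\ref{de:bar}. They satisfy \textup{(a)} for the boundary map $y\mapsto G(1,y,0)$, which is an isometric embedding of $\Sp^m$. The principal curvatures of $F_s$ are
\begin{equation}\label{eq:pc}
 a_s\quad(m\text{ times}),\qquad a_s-\frac{(1+wb_s)\,\ell\sin\phi_s}{1-w\ell\cos\phi_s}.
\end{equation}
Those of its boundary in $F_s$ are $b_s$ \textup{(}$m-1$ times\textup{)} and $b_s+\ell\cos\phi_s$. With $u=-\ell\cos\phi_s$, the scalar curvature of $F_s$ is
\begin{equation}\label{eq:R}
 R_s=nm+2m\,b_s\Big(\frac{(1+wb_s)\,u}{1+wu}-\frac n2\,b_s\Big).
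\end{equation}
\end{lemma}

\begin{proof}
For $p=(x,v)$ in the unit sphere $\Sp^{n+1}\subset\R^n\times\R^2$, let $\Psi(p)=G(1,p)$, where $G$ is evaluated at $(x,|v|)$. Over $U$ put $\theta^\top=(\theta,0)-tp$ and $\beta=\lambda\,\theta^\top\otimes\theta^\top$, and put $\beta=0$ elsewhere. Then $\beta$ is a continuous endomorphism of $T\Sp^{n+1}$ with eigenvalues $\ell,0,\dots,0$. The vector $(t,\theta,0)=t(1,p)+(0,\theta^\top)$ is orthogonal to $(1,p)$. Hence, almost everywhere,
\[
 d\Psi\equiv G\big(0,\ (I-\ip{(1,p)}{e}\beta)\,dp\big)\pmod\Psi .
\]
So the Lipschitz map $[\Psi]$ from $\Sp^{n+1}$ to the sphere of null rays has a continuous differential, which is invertible because $|\ell|<1$. It is therefore a $C^1$ covering, and hence a diffeomorphism. The $F_s$ are its restrictions to half great spheres with a common boundary. Thus they are embeddings with disjoint interiors, and
\[
 (1+wb_s)\,dF_s\equiv G\big(0,\ (I-w\cos\phi_s\,\beta)\,dp\big)\pmod{F_s}.
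\]
At $w=0$ this shows that the boundary map is isometric.

Let $S_s=G(0,0,\cos s,-\sin s)$ and $T_s=G(0,0,\sin s,\cos s)$. The unit normal of $F_s$ is $\nu_s=S_s-a_sF_s$, the conormal is $\eta_s=T_s-b_sF_s$, and $\ip{\partial_sF_s}{\nu_s}=w/(1+wb_s)$. By (iii),
\[
 dS_s\equiv\sin\phi_s\,G(0,\beta\,dp),\qquad dT_s\equiv-\cos\phi_s\,G(0,\beta\,dp)\pmod{F_s}.
\]
This gives both lists of principal curvatures. Moreover $dF_s$ and $d\nu_s$ are orthogonal to $o$, so they are determined by their classes modulo $F_s$ and are continuous. Hence $F_s$ parametrizes a $C^2$ hypersurface. Finally \eqref{eq:R} follows from \eqref{eq:pc} and $R_s=nmc+2\sigma_2$.
\end{proof}

For the rest of this section, $M$ is as in Theorem~\ref{th:main}.

\begin{lemma}\label{le:alg}
There are a Lipschitz function $\phi_M$ on $\Sigma$ with $|\phi_M|\le\arcsin\frac14$, and a Lipschitz symmetric tensor $\beta$ with eigenvalues $\ell,0,\dots,0$, such that the second fundamental form of $\Sigma$ in $\Q^{n+1}$ is $kg\,\xi+\beta\,\zeta$, where
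\[
 \xi=\cos\phi_M\,\nu+\sin\phi_M\,\eta,\qquad \zeta=-\sin\phi_M\,\nu+\cos\phi_M\,\eta .
\]
Both are smooth where $\ell\neq0$. Furthermore $|\ell|<0.52$, $B>0$, and $\alpha=-d\omega$ for a smooth function $\omega$ with $\min\omega=0$ and $\max\omega\le4\pi/15$.
\end{lemma}

\begin{proof}
In an eigenbasis of $h$, the operator $\wedge^2B$ is diagonal and positive by \eqref{eq:GC}. So $B$ preserves all coordinate $2$-planes and is itself diagonal. Its entries $B_i$ have one sign, and they are positive since $\tr B>0$.

The vectors $N_i=B_i\nu+h_i\eta$ satisfy $\ip{N_i}{N_j}=k^2$ for $i\ne j$. Let $i,j,p,q$ be distinct and $N_i\ne N_j$. Then $N_p$ and $N_q$ are orthogonal to $N_i-N_j$ and have the same nonzero product with $N_i$, so $N_p=N_q$. As $m\ge4$, it follows that $m-1$ of the vectors coincide. They equal $k\xi$ for a unit vector $\xi$, and the remaining one is $k\xi+\ell\zeta$.

Here $k\sin\phi_M$ is the second smallest eigenvalue of $h$, and $\beta=(h-k\sin\phi_M\,g)/\cos\phi_M$. This gives the regularity, the bound on $\phi_M$, and $|\ell|\le2/\sqrt{15}$. The multiple eigenvalue of $B$ is $k\cos\phi_M\ge\sqrt{15}/4$, and the other is at least $(k^2-\frac1{16})/k\ge\frac{15}{16}$. Thus \eqref{eq:GC} and \eqref{eq:small} give $|\alpha|\le4/15$. Since $B$ and $h$ commute, $d\alpha=0$ by the Ricci equation. The assertion on $\omega$ follows, because $\Sigma$ is simply connected and has diameter $\pi$.
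\end{proof}

\begin{lemma}\label{le:ext}
There is a bending such that $F_s=X$ on $\Sp^m$ and \eqref{eq:rot} holds with $\omega_s=\omega+s$. On $\Sp^m$ we have $\phi=\phi_M+\omega$, and $\ell$ is the function of Lemma~\ref{le:alg}. The function $\phi$ takes no values other than its boundary values, and $1/\ell$ is an affine function of $x$ on each slice of $U$.
\end{lemma}

\begin{proof}
\emph{The frame on the boundary.} Define $\nu_0,\eta_0$ by \eqref{eq:rot} with angle $\omega$. They are parallel in the normal bundle of $\Sigma$. Put $\phi=\phi_M+\omega$, so that $\xi=\cos\phi\,\nu_0+\sin\phi\,\eta_0$. For $y\in\Sp^m$ and $v\in T_y\Sp^m$ define $G=G_y$ by
\begin{gather*}
 G(1,y,0)=X,\qquad G(0,v,0)=dX(v),\qquad G(0,-y,0)=k\xi+o-cX,\\
 G(0,0,1,0)=\nu_0+k\cos\phi\,X,\qquad G(0,0,0,1)=\eta_0+k\sin\phi\,X .
\end{gather*}
Taking inner products and using $k^2+c=1$, we see that $G\in O^+(n+2,1)$, that (i) holds, and that $Ge=\zeta$. We claim that almost everywhere
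\begin{equation}\label{eq:dG}
 G^{-1}dG(v)=z(v)\wedge e,\qquad z(v)=(0,\beta v,0)-k\,d\phi(v)\,(1,y,0).
\end{equation}
The derivatives of the last two defining vectors are $\sin\phi\,Gz$ and $-\cos\phi\,Gz$, which gives \eqref{eq:dG} on the factor $\R^2$. Differentiating the first two and using the Gauss formula, we find that $G^{-1}dG(v)$ annihilates $(1,y,0)$ and sends $(0,v',0)$ to $\beta(v,v')e$ for $v'\in T_y\Sp^m$. So the two sides of \eqref{eq:dG} are skew maps which agree on a hyperplane, and hence they are equal.

In the frame $(\xi,\zeta)$, the Codazzi equations say that $d\phi(v)\beta v'$ and $(\nabla_v\beta)v'+k\,d\phi(v)v'$ are symmetric in $v,v'$. Let $U_0=\{\ell\ne0\}\subset\Sp^m$. Almost everywhere outside $U_0$ we have $\beta=0$ and $\nabla\beta=0$, hence $d\phi=0$ and $dG=0$. On $U_0$ the form $d\phi$ vanishes on $\ker\beta$, so $dG$ has rank one.

\emph{The leaves.} Locally in $U_0$, the map $G$ is a function of one variable $r$, where $r$ is a submersion. The nonzero vectors $z(v)$ are spacelike, so we may choose $r$ with
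\[
 G^{-1}G'=(t(r),\theta(r),0)\wedge e,\qquad |\theta|=1>|t|.
\]
Since $z(v)\perp(1,y,0)$, we have $\ip y{\theta(r)}=t(r)$. Differentiation gives
\begin{equation}\label{eq:lam}
 dr=\lambda\,\ip\theta{dy},\qquad 1/\lambda=t'-\ip y{\theta'},
\end{equation}
and comparison with \eqref{eq:dG} gives $\ell=\lambda(1-t^2)$. Thus a maximal leaf of $\ker\beta$ is an open subset of an $(m-1)$-sphere $\{\ip y\theta=t\}$, and $1/\ell$ is affine on it. In particular $|\ell|$ is bounded below on the leaf. So the leaf is closed, and it is the whole sphere.

Distinct leaves are disjoint. The slices they bound are then disjoint too, since two hyperplanes of $\R^n$ which meet in the closed unit ball meet on its boundary. The affine function $t'-\ip x{\theta'}$ has no zero on a leaf, and hence none on its slice. By the implicit function theorem the slices foliate a relatively open set $U\subset\Sp^n_+$, and \eqref{eq:lam} holds on $U$ with $x$ in place of $y$. We extend $G$ and $\phi$ to be constant on slices. Then (iii) holds.

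On each slice, $|\lambda|$ and $|\ell|$ attain their maxima on the leaf. So $|\ell|<0.52$. For $\delta>0$, the set $\{|\ell|\ge\delta\}$ lies in the union of the slices through a compact subset of $U_0$, which is compact in $U$. This proves (iv).

\emph{The extension.} Let $f=(G,\phi)$. By the same maximum property, $|df|$ is bounded on $U$ by the Lipschitz constant of $f$ on $\Sp^m$. Choose smooth functions $0\le\chi_j\le1$, constant on slices and compactly supported in $U$, with $\chi_j\to1$ on $U$. The forms $\chi_j\,df$ are smooth, closed, and uniformly bounded on $\Sp^n_+$. A subsequence of their primitives converges uniformly to a Lipschitz map $\tilde f$, constant on slices, with differential $1_U\,df$. Its restriction to $\Sp^m$ has differential $1_{U_0}\,df=df$. So after adding a constant, $\tilde f=f$ on $\Sp^m\cup U$.

The distance from $\tilde f$ to the compact set $f(\Sp^m)$ is Lipschitz, vanishes on $\Sp^m\cup U$, and has zero differential almost everywhere. Hence it vanishes identically. Thus $\tilde f$ is a bending with the stated properties.
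\end{proof}

\begin{lemma}\label{le:sign}
On $\Sp^n_+$ we have $0\le\phi<1.1$ and $nb_0+2\ell\cos\phi\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:ext} it suffices to work on $\Sp^m$, where $|\phi|\le\arcsin\frac14+\frac{4\pi}{15}<1.1$. The second fundamental form of $\Sigma$ in the direction $\eta_0$ is $\cos\omega\,h+\sin\omega\,B$. It satisfies \eqref{eq:cone} because $h$ does and $B>0$. Since it also equals $b_0g+\cos\phi\,\beta$, we get $nb_0+2\ell\cos\phi\ge0$.

Suppose that $\phi$ has a negative minimum. Then $\ell>0$ at that point, so it lies in $U$. By \eqref{eq:dphi} we have $k\phi'(r)=-t(r)$, so $t=0$ there. The slice then contains $x=0$, and \eqref{eq:lam} gives $t'>0$. Hence $\phi''<0$, which is impossible at a minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We check that $F_s$, $0\le s\le2$, is a barrier family. Since $0\le\phi_s<\pi$, Lemma~\ref{le:pages} applies and gives (a). Condition (b) holds because $0\le\omega<1$.

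For (c), put $\tau=-\cos\phi_2\in[0.41,1]$. By \eqref{eq:pc} and $1+wb_2\le2k$, the sum of any $m$ eigenvalues of $-A_2$ is at least
\[
 mk\tau-\frac{1.04\,k}{1-0.52\,\tau}.
\]
This is positive, since $m\ge4$ and $4\tau(1-0.52\,\tau)>1.2$ on $[0.41,1]$.

For (d), consider an interior point. If $\phi_s\ge\pi/2$, then $A_s$ has $m$ nonpositive eigenvalues, so $A_s\notin\K$. Let $0<\phi_s<\pi/2$. Then $u=-\ell\cos\phi_s\le\frac n2b_s$ by Lemma~\ref{le:sign}. If $u\le0$, the bracket in \eqref{eq:R} is negative. If $u>0$, it is again negative, because
\[
 (1+wb_s)u-\tfrac n2b_s(1+wu)=\big(u-\tfrac n2b_s\big)-\big(\tfrac n2-1\big)wb_su<0 .
\]
So $R_s<nm$, and (d) follows. The same computation shows that $R_0<nm$ at interior points where $\phi>0$.

Let $y$ be a zero of $\omega$. By \eqref{eq:pc}, the eigenvalues of $A_0$ at $y$ are eigenvalues of $B$, so they are positive. By Proposition~\ref{pr:comp}, $M$ and $F_0$ coincide near $y$. Hence $\omega=0$ and $R_0\ge nm$ near $y$, and so $\phi=0$ near $y$. As $\Sigma$ is connected, $\omega\equiv0$ and $\phi\equiv0$.

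Now \eqref{eq:dphi} shows that every slice of $U$ passes through $x=0$. Since $U$ is open and its slices are disjoint, $U$ is empty. Thus $G$ is constant and $F_0$ is a unit hemisphere. By Proposition~\ref{pr:comp}, so is $M$.
\end{proof}

\section{Hypersurfaces of Dimension Three and Four}\label{se:low}

The proof of Lemma~\ref{le:alg} needs $m\ge4$. In lower dimensions we use barriers of constant mean curvature, together with the following local statement.

\begin{lemma}\label{le:cmc}
Let $Y_j\subset\Q^{n+1}$ be hypersurfaces with $\sigma_1\equiv nk$, whose boundaries are convex and isometric to $\Sp^m$. If $Y_j$ converges smoothly to a unit hemisphere, then $Y_j$ is a unit hemisphere for large $j$.
\end{lemma}

\begin{proof}
We drop the index, and constants are independent of it. Take the unit sphere tangent to $Y$ at a point near the pole. Then $Y$ is the outward normal graph of a function $u$ over a domain $D\subset\Sp^n$, where $u\to0$ and $D\to\Sp^n_+$ smoothly, and the $1$-jet of $u$ vanishes at one point. Put $E=\|u\|_{C^2}^2$. We identify $\partial D$ with $\partial Y=\Sp^m$. The two metrics differ by $O(E^{1/2})$ in $C^1$, so interchanging them below causes only errors $O(E)$.

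Subtract from $u$ a linear function, so that the difference $v$ satisfies
\[
 \int_{\Sp^m}v\,y_i=0\quad(1\le i\le n),\qquad \int_{\Sp^m}v_\eta=0 .
\]
Then $v\to0$ smoothly, and $E\le C\|v\|^2_{C^2}$ by the condition on the $1$-jet. The shape operator of $Y$ is $kI-(\nabla^2v+vI)+O(E)$, so $(\Delta+n)v=O(E)$. Up to $O(E)$, the trace of $\nabla^2v+vI$ on $T\partial D$ is
\[
 q=\Delta_{\Sp^m}v+mv-H_Dv_\eta,
\]
where the mean curvature $H_D$ of $\partial D$ tends to zero smoothly. The trace of the Gauss equation in \eqref{eq:GC} and the convexity of $\partial Y$ give
\begin{equation}\label{eq:q}
 (m-1)k\,q=\sigma_2(h_Y)+O(E)\ge-CE .
\end{equation}

Fix $p>n$. Let $\|\cdot\|_*$ be the norm dual to $W^{2,p}(\Sp^m)$, and let $J=\|v\|_{L^1(\Sp^m)}$. Given $f\in L^\infty(D)$ and $\psi\in W^{2,p}(\Sp^m)$, we can solve
\[
 (\Delta+n)V=f,\qquad V|_{\partial D}=\psi+\text{const},\qquad \|V\|_{C^1}\le C\big(\|f\|_\infty+\|\psi\|_{W^{2,p}}\big).
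\]
Indeed, on $\Sp^n_+$ the free constant removes the one-dimensional obstruction to the Dirichlet problem in $W^{2,p}$, and surjectivity is an open condition. Green's formula for $v$ and $V$ yields
\begin{equation}\label{eq:dual}
 \|v\|_{L^1(D)}+\|v_\eta\|_*\le C(J+E).
\end{equation}
The height function $w$ satisfies $(\Delta+n)w=0$, and on $\partial D$ we have $w\to0$ and $w_\eta\to1$ smoothly. So Green's formula for $v$ and $w$ gives $|\int_{\Sp^m}v|\le o(1)J+CE$. With \eqref{eq:q} and \eqref{eq:dual},
\[
 \|q\|_{L^1}\le\int_{\Sp^m}q+CE\le o(1)J+CE .
\]
Since $v$ is orthogonal to the kernel of $\Delta_{\Sp^m}+m$, duality gives
\[
 J\le C\|(\Delta_{\Sp^m}+m)v\|_*\le C\|q\|_{L^1}+o(1)\|v_\eta\|_*\le o(1)J+CE .
\]
Therefore $\|v\|_{L^1(D)}\le CE$. By the Gagliardo--Nirenberg inequality,
\[
 E\le C\|v\|_{C^2}^2\le C\|v\|_{L^1(D)}\|v\|_{C^{n+4}}\le o(1)E .
\]
So $u=0$ for large $j$. Then $Y$ has constant curvature one, and it is a hemisphere by the theorem of Hang--Wang quoted in the Introduction.
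\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:low}]
Suppose that the theorem fails. Then there is a sequence of counterexamples with $h\ge0$ and $h\to0$ in $C^\infty$.

We claim that $B\to kI$ smoothly. For $m\ge3$ this follows from the Gauss equation and $\tr B>0$: the operator $\wedge^2B$ determines $B$ up to sign, and $B\mapsto\wedge^2B$ is an immersion at $kI$.

Let $m=2$. Then $B>0$, $K=\det B=k^2-\det h$, and $\alpha=K^{-1}B(dH-\dv h)$. So $d^\nabla B$ is linear in $B$, with coefficients tending to zero smoothly. Simons' identity on $\Sp^2$ gives
\[
 \Delta B=\nabla^2\tr B+2B-(\tr B)g+o(1)\big(|B|+|\nabla B|\big).
\]
We insert this in $\Delta K=\ip{(\tr B)g-B}{\Delta B}+|\nabla\tr B|^2-|\nabla B|^2$. At a maximum of $\tr B$ we obtain
\[
 (\tr B)^2-4K+|\nabla B|^2\le o(1)\big(1+|B|^2+|\nabla B|^2\big).
\]
Hence $\max\tr B\le2k+o(1)$, and $B\to kI$ uniformly. The trace-free part $\mathring B$ satisfies $\tr B=(4K+2|\mathring B|^2)^{1/2}$, and $\dv\mathring B-\frac12d\tr B$ is a contraction of $d^\nabla B$. The divergence is elliptic on trace-free symmetric tensors of a surface. So the $L^p$ and Schauder estimates give $\mathring B\to0$ smoothly, and the claim is proved.

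By \eqref{eq:GC}, also $\alpha\to0$ smoothly. After rigid motions, $X|_\Sigma$ and its frame $(\nu,\eta)$ therefore converge smoothly to the boundary and frame of a unit hemisphere.

Let $C_s$ be the umbilic caps of Section~\ref{se:high} spanning the limit. They have $\sigma_1=nk\cos s$. Their normal speed $v_s=w/(1+wk\sin s)$ satisfies $L_sv_s=-nk\sin s$, where $L_s$ is the Jacobi operator. Thus the Dirichlet problem for $L_s$ is invertible for $0<s\le2$, and its kernel for $s=0$ is spanned by $v_0$. In both cases the map
\[
 (v,\mu)\mapsto\Big(L_sv-\mu,\ \int v\Big),\qquad v|_{\Sp^m}=0,\quad\mu\in\R,
\]
is injective. It has index zero, so it is an isomorphism of H\"older spaces for $s\in[0,2]$, and hence for $s\in[-\delta,2]$ with some $\delta>0$.

By the implicit function theorem, $X(\Sigma)$ spans a smooth family $F_s$, $-\delta\le s\le2$, of hypersurfaces of constant mean curvature $\mu(s)$, and these families converge smoothly to the family $C_s$. In polar coordinates about the boundary, the map $(x,s)\mapsto F_s(x)$ converges in $C^1$ to an embedding. So (a) and (c) of Definition~\ref{de:bar} hold far out in the sequence. Moreover $\omega_s\to s$ and $\mu(s)\to nk\cos s$.

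Let $s_0$ be the smallest number such that $\min\omega_s>0$ and $\mu(s)<nk$ for all $s\in(s_0,2]$. Then $s_0\to0$, and $F_s$, $s_0\le s\le2$, is a barrier family. Either $\mu(s_0)=nk$, or $\omega_{s_0}$ has a zero. In the second case $F_{s_0}$ shares an open set with $M$ by Proposition~\ref{pr:comp}, so again $\mu(s_0)=nk$.

The boundary of $F_{s_0}$ has second fundamental form $\cos\omega_{s_0}\,h+\sin\omega_{s_0}\,B\ge0$. By Lemma~\ref{le:cmc}, $F_{s_0}$ is eventually a unit hemisphere. Then this form vanishes, so $\omega_{s_0}\equiv0$. By Proposition~\ref{pr:comp}, $M$ is a unit hemisphere, which is a contradiction.
\end{proof}

\section{Counterexamples}\label{se:ex}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Since $\Lambda>1$ and $m>1$, we can choose $\gamma$ with
\[
 \frac n2<\gamma<\min\Big\{\frac{n+1}2,\ \frac{1+\Lambda m}{1+\Lambda}\Big\}.
\]
For $t=x_1\in[-1,1]$ and $\delta>0$, let
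\[
 \psi=(1+\delta-t^2)^{-\gamma/2},\qquad p=\frac{\gamma(1-t^2)}{1+\delta-t^2},\qquad P=\psi^2\Big(p-\frac n2\Big).
\]
Denote by $V_m$ the volume of the unit $m$-ball. By dominated convergence, as $\delta\to0$,
\[
 \int_{\Sp^n_+}Pw=V_m\int_{-1}^1(1-t^2)^{m/2}P\,dt\ \longrightarrow\ V_m\Big(\gamma-\frac n2\Big)\int_{-1}^1(1-t^2)^{m/2-\gamma}\,dt>0 .
\]
Fix $\delta$ so that $\bar P=\int Pw/\int w$ is positive.

For small $\varepsilon$ we define a bending with $U=\Sp^n_+$ by
\[
 \theta=(1,0,\dots,0),\qquad k\phi=\varepsilon\psi(t),\qquad \lambda=-\varepsilon\psi'(t)/t .
\]
The function $\lambda$ is smooth, and $\ell=-\varepsilon\psi p$. We obtain $G(t)$ from the ordinary differential equation in Definition~\ref{de:bend} (iii), with an initial value which satisfies (i) and is smooth in $\varepsilon$. Condition (i) is preserved, because \eqref{eq:dphi} holds.

The hypersurface $F_0$ depends smoothly on $\varepsilon$, and it is a unit hemisphere for $\varepsilon=0$. By Lemma~\ref{le:pages}, its boundary is isometric to $\Sp^m$, and
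\[
 R_0=nm+2m\varepsilon^2P+O(\varepsilon^3).
\]
Up to $O(\varepsilon^2)$, the eigenvalues of $h$ are $\varepsilon\psi$, with multiplicity $m-1$, and $\varepsilon\psi(1-p)$.

The Dirichlet kernel of $\Delta+n$ on $\Sp^n_+$ is spanned by $w$. So there is a smooth $v$ with $k(\Delta+n)v=\bar P-P$ and $v=0$ on $\Sp^m$. Let $M$ be the graph of $\varepsilon^2v$ over $F_0$ in the direction $\nu_0$. The boundary is unchanged, $h$ changes by $O(\varepsilon^2)$, and the shape operator changes by $\varepsilon^2(\nabla^2v+vI)+O(\varepsilon^3)$. Thus
\[
 R=nm+2m\varepsilon^2\bar P+O(\varepsilon^3).
\]
For $\varepsilon>0$, the least eigenvalue of $h+\Lambda Hg$ is
\[
 \varepsilon\psi\big(1+\Lambda m-(1+\Lambda)p\big)+O(\varepsilon^2).
\]
Since $p<\gamma$, the theorem follows by taking $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:codim}]
Let $M$ be given by Theorem~\ref{th:sharp}, with scalar curvature $R_M>nm$. Let $\rho$ be the distance to $\partial M$ in $M$. For small $\rho$ its level sets have second fundamental forms $h_\rho$ and mean curvatures $H_\rho>0$.

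Choose a smooth function $\vartheta_1$ on $[0,\infty)$ with $\vartheta_1(0)=\pi/2$, with $\vartheta_1'<0$ on $[0,1)$, and with $\vartheta_1=0$ on $[1,\infty)$. Put $\vartheta(\sigma)=\vartheta_1(\sigma/\delta)$ and $\kappa=-\vartheta'$. The curve
\[
 (\rho',z')=(\cos\vartheta,\sin\vartheta),\qquad \rho(0)=z(0)=0,
\]
defines a hypersurface of the product $M\times\R$ near $\partial M\times\{0\}$. We continue it horizontally to obtain a smooth disc $M_\delta$. Its principal curvatures are $\kappa$ and the eigenvalues of $\sin\vartheta\,h_\rho$. By the Gauss equation its scalar curvature is at least
\[
 R_M-C\sin^2\vartheta+2\kappa H_\rho\sin\vartheta ,
\]
with $C$ independent of $\delta$. On $M_\delta$ we also have $0\le z\le\delta$, $|\nabla z|=\sin\vartheta$, and $\Delta z=-\cos\vartheta\,(\kappa+H_\rho\sin\vartheta)\le0$.

Near a totally geodesic $\Q^{n+1}$, the metric of $\Q^{n+2}$ is $e^{2f}(g+dz^2)$, where $f=-\log\cos(\sqrt{-c}\,z)$. So $M_\delta$ is embedded in $\Q^{n+2}$. Since $f'\ge0$ for $z\ge0$, both $\Delta f$ and $|\nabla f|^2$ are at most $C\sin^2\vartheta$ on $M_\delta$. By the formula for a conformal change, the induced metric satisfies
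\[
 e^{2f}R\ge R_M-C\sin^2\vartheta+2\kappa H_\rho\sin\vartheta .
\]
Fix $\vartheta_0>0$ with $C\sin^2\vartheta_0<\min R_M-nm$. Where $\vartheta\ge\vartheta_0$, the last term tends to infinity uniformly as $\delta\to0$. Since $f\to0$, we get $R>nm$ everywhere for small $\delta$.

Near the boundary the induced metric is $e^{2f}(d\sigma^2+g_{\rho(\sigma)})$, where $g_\rho$ is the metric of the level set. At $\sigma=0$ we have $f=0$, $df=0$ and $\rho'=0$. So the boundary is totally geodesic and isometric to $\Sp^{n-1}$.
\end{proof}

\section{Appendix: Immersed fillings in hyperbolic space}

We prove Theorem~\ref{th:fill} for $c<0$. The argument follows You--Zhang~\cite{YZ}, whose construction is related to Gromov's method of sections~\cite{Gr}.

\begin{proof}
We use the Klein model, with Euclidean coordinates $(z,\tau)\in\R^n\times\R$. The Euclidean and hyperbolic second fundamental forms of a hypersurface are positive multiples of each other. A compact filling in $\R^{n+1}$ lies in the convex hull of its boundary, and hence in the model.

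We may replace the given immersion $X$ by a nearby one on its inner side, since the shell between the two can be attached afterwards. So by transversality we may assume that $\tau$ is a Morse function on $X$, that its critical values are distinct, and that no critical point is a multiple point of $X$. We construct a filling below a graph $Z=\{\tau=f(z)\}$ transverse to $X$, and we move $Z$ upward. The top face $V$ of this filling, projected to $\R^n$, fills the section of $X$ by $Z$. We start with the empty filling.

\emph{Regular steps.} Let $Z_r$ be a compact smooth family of graphs, moving upward with positive speed, transverse to $X$, and horizontal near the multiple points of $X$. The projected sections form a regular homotopy $X_r$. We claim that all fillings of all the $X_r$ have inward normal collars of a uniform width $\delta$.

Suppose not. The sections have bounded curvature, so there are fillings containing arbitrarily short segments which meet the boundary orthogonally at both ends and locally minimize length among paths with ends on the boundary. In the limit we find two points of one section with the same image and opposite normals, whose second fundamental forms satisfy $II_1+II_2\le0$ on the common tangent $m$-plane. They form a multiple point of $X$, so the graph is horizontal there. Each $II_i$ is then a positive multiple of the restriction of the second fundamental form of $X$. Both have positive trace in the hyperbolic metric, which is a contradiction.

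Let $\iota:V\to\R^n$ fill $X_{r_0}$, and let $\pi$ and $d$ be the projection and the distance to $\partial V$ in the collar. Let $\chi$ be a cutoff equal to $1$ near $0$ and supported in $[0,1)$. Then
\[
 \iota+\chi(d/\delta)\,(X_r-X_{r_0})\circ\pi
\]
fills $X_r$ whenever $|r-r_0|$ is less than a uniform constant. These fillings sweep out an immersed band, which we attach along $V$. Finitely many bands cross the whole family.

\emph{Critical steps.} Consider a critical point, say of height zero. In a small box around it, $X$ consists of a single graph $\tau=q(z)$. Let $D$ be a smaller ball in a Morse chart for $q$. For small $\varepsilon>0$, the section at height $-\varepsilon$ divides $D$ into an inner and an outer part.

The outer part is nonempty and connected. Indeed, if $\nu$ points upward, it is $\{q>-\varepsilon\}$, which is star-shaped. If $\nu$ points downward, it is $\{q<-\varepsilon\}$, and $q$ has index at least two, because $P_1>0$ forces two positive principal curvatures.

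Gluing the outer part to the portion of $V$ over $D$ gives a proper local diffeomorphism onto $D$, hence a trivial covering. The outer part lies in a single sheet. So $V$ contains a copy of the inner part, bounded by the section.

Let $0\le\chi\le1$ be supported in $D$ and equal to $1$ near the critical point. Along the copy just found, attach the part of $\{-\varepsilon\le\tau\le-\varepsilon+2\varepsilon\chi\}$ which lies on the inner side of the graph of $q$. This gives a filling below $\{\tau=-\varepsilon+2\varepsilon\chi\}$. For small $\varepsilon$, the linear homotopy from this graph to $\{\tau=2\varepsilon\}$ is a regular step, since $|dq|$ is bounded below on the support of $d\chi$.

After finitely many steps $Z$ lies above $X$. The top face is then a closed $n$-manifold immersed in $\R^n$, so it is empty, and the filling is complete.
\end{proof}

\end{document}
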